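\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
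\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fini}{\mathrm{fin}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Nearly holomorphic automorphic forms: a short proof]{A short proof of Horinaga's structure theorem for nearly holomorphic automorphic forms on $\mathrm{Sp}_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Horinaga's description of the nearly holomorphic Hilbert-Siegel automorphic forms with a sufficiently regular infinitesimal character.
A grading argument reduces the problem to holomorphic forms of a single weight, which we treat by adelic versions of classical arguments of Weissauer and Klingen.
The proof needs neither the structure theory of real induced representations nor intertwining operators.
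\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of \cite{Hor}.
That theorem descends from Klingen's result that Siegel modular forms of large weight are sums of cusp forms and Eisenstein series \cite{Klingen}.
Harris \cite{Harris} developed holomorphic Eisenstein series of this kind on Shimura varieties.
For nearly holomorphic forms, structure theorems are due to Shimura \cite[\S 14]{Shimura}, to Pitale, Saha and Schmidt \cite{PSS} for $\Sp_4$ over $\bbQ$, and to Horinaga \cite{HorSL2,Hor} for $\SL_2$ and $\Sp_{2n}$ over totally real fields.
The classification of $(\frakg,K)$-modules in \cite{HorClass} builds on \cite{Hor}.

We need some notation for the statement.
Fix a totally real field $F$ of degree $d$, with set of real places $\bfa$ and adele ring $\bbA=F_\infty\times\bbA_\fini$.
Write $G_n$ for $\Sp_{2n}$ over $F$.
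The group $G_n(F_\infty)$ acts on the product $\frakH_n^d$ of Siegel upper half spaces, and $K_{n,\infty}\cong\mathrm{U}(n)^d$ is the stabilizer of $\bfi=(\sqrt{-1}\,\mathbf{1}_n)_v$.
Its complexified Lie algebra is $\frakg_n=\frakk_n+\frakp_{n,+}+\frakp_{n,-}$, where $\frakp_{n,-}$ gives the anti-holomorphic directions at $\bfi$.
For $0\le i\le n$, let $P_i\supset Q_i$ be the standard parabolic subgroups with Levi subgroups $\GL_i\times G_{n-i}$ and $\GL_1^i\times G_{n-i}$.

A weight is an element $\lambda=(\lambda_{1,v},\ldots,\lambda_{n,v})_v$ of $\bigoplus_{v\in\bfa}\bbC^n$.
We call it \emph{dominant} if its entries are integers and $\lambda_{1,v}\ge\cdots\ge\lambda_{n,v}$ for all $v$.
In that case $\rho_\lambda$ is the representation of $K_{n,\infty}$ of highest weight $\lambda$, and $L(\lambda)=\boxtimes_vL(\lambda_v)$ is the irreducible $(\frakg_n,K_{n,\infty})$-module whose vectors killed by $\frakp_{n,-}$ form a copy of $\rho_\lambda$.
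A dominant weight is \emph{$i$-parallel with last entry $k$} if
\[
\lambda_{n-i+1,v}=\cdots=\lambda_{n,v}=k\qquad\text{for all $v\in\bfa$}.
\]
When $i$ is fixed, we put $\lambda'=(\lambda_{1,v},\ldots,\lambda_{n-i,v})_v$.
The infinitesimal character $\chi_\lambda$ has Harish-Chandra parameter $\lambda+\rho$, where $\rho=(-1,\ldots,-n)$ at each place.
Thus $\chi_\omega=\chi_\lambda$ exactly when each $\omega_v+\rho$ is a signed permutation of $\lambda_v+\rho$.

Let $\calN(G_n,\chi_\lambda)$ be the space of $\frakp_{n,-}$-finite automorphic forms on $G_n(\bbA)$ with generalized infinitesimal character $\chi_\lambda$.
A subscript $\{Q_i\}$ or $(M_{Q_i},\tau)$ selects the forms concentrated on $Q_i$ or having cuspidal support $(M_{Q_i},\tau)$; see \S\ref{def_global}.
Let $\frakX_{(-1)^k}$ be the set of Hecke characters $\mu$ with $\mu_v=\sgn^k$ for all $v\in\bfa$.
For a unitary Hecke character $\mu$ and an irreducible cuspidal representation $\pi$ of $G_{n-i}(\bbA)$, put
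\begin{align*}
\tau_k(\mu,\pi)&=\mu|\cdot|^{k-n}\boxtimes\mu|\cdot|^{k-n+1}\boxtimes\cdots\boxtimes\mu|\cdot|^{k-n+i-1}\boxtimes\pi,\\
I_k(\mu,\pi)&=\Ind_{P_i(\bbA_\fini)}^{G_n(\bbA_\fini)}\left(\mu|\cdot|^{k-n+(i-1)/2}\boxtimes\pi_\fini\right).
\end{align*}
The induction is normalized.
As in \cite{Hor}, $\pi$ is realized on its whole isotypic component in the cusp forms, so $\pi_\fini$ is counted with the cuspidal multiplicity of $\pi$.
The datum $\tau_k(\mu,\pi)$ is written $\mu^{\boxtimes i}\boxtimes\pi$ in \cite{Hor}; Remark \ref{convention} explains why we display the exponents.

\begin{thm}[Theorem \ref{main}]
Let $1\le i\le n$ and let $\lambda$ be a weight.
\begin{enumerate}
\item The space $\calN(G_n,\chi_\lambda)_{\{Q_i\}}$ vanishes unless $\chi_\lambda=\chi_\omega$ for an $i$-parallel dominant weight $\omega$.
\item Let $\lambda$ be dominant and $i$-parallel with last entry $k>2n-i+1$, and let $\pi_\infty\cong L(\lambda')$.
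Then
\[
\calN(G_n,\chi_\lambda)_{(M_{Q_i},\tau_k(\mu,\pi))}\cong
\begin{cases}
I_k(\mu,\pi)\boxtimes L(\lambda)&\text{if $\mu\in\frakX_{(-1)^k}$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{thm}

The proof in \cite{Hor} analyses the constant terms of arbitrary nearly holomorphic forms through their Fourier coefficients.
It then locates the $\frakp_{n,-}$-finite vectors in representations induced from $P_i(F_\infty)$, using theorems of Yamashita and Lee and a case analysis of Weyl group orbits.
Finally, it expands the constant term of an Eisenstein series into intertwining integrals and shows that all but one vanish.

We pass to holomorphic forms first, which makes each of these steps unnecessary.
The argument has three parts.
\begin{itemize}
\item The forms in $\calN(G_n,\chi_\lambda)_{\{Q_i\}}$ that are killed by $\frakp_{n,-}$ all have weight $\lambda$ (Lemma \ref{one_weight}).
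A comparison of degrees then shows that the whole space is a multiple of $L(\lambda)$ (Proposition \ref{reduction}).
\item A holomorphic function on $\frakH_n^d$ invariant under the unipotent radical of $P_i$ is a function on $\frakH_{n-i}^d$ (Lemma \ref{boundary}).
This determines the possible constant terms, and it also supplies the archimedean sections.
\item The constant term of a holomorphic Eisenstein series is homogeneous under the center of $\GL_i$, so dominated convergence computes it (Proposition \ref{const_term}).
\end{itemize}

The separate ideas are classical, and our contribution is to arrange them so that they suffice.
Building nearly holomorphic forms from holomorphic ones is the theme of \cite[Proposition 14.2]{Shimura} and \cite{PSS}, and Proposition \ref{reduction} is a standard type of argument in category $\calO$.
The restriction on weights in Proposition \ref{shape} is Weissauer's argument \cite[\S 2]{Weissauer} combined with the unit argument of \cite[Chapter I, \S 4]{Freitag}; both are also used in \cite{Hor}.
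Excluding negative weights by restriction to $\SL_2$ is an idea of Freitag \cite{FreitagV}.
The limit in Proposition \ref{const_term} is Klingen's termwise evaluation of the Siegel operator \cite[\S 5]{Klingen}, written with heights as in \cite{FMT}.
The plan of inverting the constant term by an Eisenstein series is shared with \cite{Hor}, but no result of that paper is used.

\section{Highest weight modules and holomorphic functions on $G_n(F_\infty)$}

This section contains the two archimedean statements on which the proof rests.

\subsection{Reduction to holomorphic vectors}

For a dominant weight $\omega$, let $N(\omega)=\calU(\frakg_n)\otimes_{\calU(\frakk_n+\frakp_{n,-})}\rho_\omega$, with $\frakp_{n,-}$ acting on $\rho_\omega$ by zero.
It has infinitesimal character $\chi_\omega$ and unique irreducible quotient $L(\omega)$.
For a $(\frakg_n,K_{n,\infty})$-module $X$, put
\[
H_\omega(X)=\Hom_{K_{n,\infty}}(\rho_\omega,X^{\frakp_{n,-}})=\Hom_{(\frakg_n,K_{n,\infty})}(N(\omega),X).
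\]
We grade $X$ by giving a vector of weight $\nu$ the degree $|\nu|=\sum_{j,v}\nu_{j,v}$.
Then $K_{n,\infty}$ preserves degrees and $\frakp_{n,\pm}$ shifts them by $\pm2$.

Let $\calC_\lambda$ be the class of $(\frakg_n,K_{n,\infty})$-modules in which every vector is $\frakp_{n,-}$-finite and is a generalized $\chi_\lambda$-eigenvector.
It is closed under submodules, quotients and direct sums.

\begin{lem}\label{bottom}
If $X\in\calC_\lambda$ has a non-zero vector $x$ of degree $m$, then $H_\omega(X)\ne0$ for some dominant $\omega$ with $|\omega|\le m$.
Any $\omega$ with $H_\omega(X)\neq0$ satisfies $\chi_\omega=\chi_\lambda$.
\end{lem}
\begin{proof}
The part of lowest degree of the finite-dimensional graded space $\calU(\frakp_{n,-})x$ is killed by $\frakp_{n,-}$.
Take for $\rho_\omega$ a constituent of the $K_{n,\infty}$-module it generates.
The second assertion holds because $N(\omega)$ has infinitesimal character $\chi_\omega$.
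\end{proof}

\begin{prop}\label{reduction}
Let $\lambda$ be dominant with $\lambda_{n,v}\ge n$ for all $v$.
Then $N(\lambda)=L(\lambda)$.
If $X\in\calC_\lambda$ and $H_\omega(X)=0$ for all $\omega\ne\lambda$, the evaluation map
\[
H_\lambda(X)\otimes N(\lambda)\longrightarrow X
\]
is an isomorphism.
\end{prop}
\begin{proof}
The entries of $\lambda+\rho$ are non-negative, so $\chi_\omega=\chi_\lambda$ implies $|\omega|\le|\lambda|$.
By Lemma \ref{bottom}, \emph{a module in $\calC_\lambda$ that lives in degrees $>|\lambda|$ is zero.}
This applies to any proper submodule of $N(\lambda)$, whence $N(\lambda)=L(\lambda)$.

By Lemma \ref{bottom} and the hypothesis, $X$ lives in degrees $\ge|\lambda|$.
Its part of degree $|\lambda|$ is therefore killed by $\frakp_{n,-}$, and so equals $X^{\frakp_{n,-}}=H_\lambda(X)\otimes\rho_\lambda$.
Hence the kernel and the cokernel of the evaluation map live in degrees $>|\lambda|$, and both vanish.
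\end{proof}

\subsection{Holomorphic functions invariant under a unipotent radical}

Our Borel subgroup consists of the matrices $\left(\begin{smallmatrix}a&*\\0&{}^ta^{-1}\end{smallmatrix}\right)\in G_n$ with $a$ upper triangular, and $R=M_RN_R$ is the Levi decomposition of a standard parabolic subgroup $R$.
We identify $a\in\GL_i$ with $\diag(a,\mathbf{1}_{n-i},{}^ta^{-1},\mathbf{1}_{n-i})$, and let $G_{n-i}$ act on the coordinates $i+1,\ldots,n$ and $n+i+1,\ldots,2n$.

For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G_n(F_\infty)$ and $z\in\frakH_n^d$, put $J(g,z)={}^t(Cz+D)^{-1}\in\GL_n(\bbC)^d$.
We identify $K_{n,\infty}$ with $\mathrm{U}(n)^d$ through $J(\,\cdot\,,\bfi)$.
Fix a dominant weight $\omega$, and let $(\sigma,V)$ be the dual of $\rho_\omega$, extended algebraically to $\GL_n(\bbC)^d$.
A function $\phi\colon G_n(F_\infty)\to V$ is \emph{holomorphic of weight $\omega$} if
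\[
\phi(g)=\sigma(J(g,\bfi))^{-1}f(g\bfi)
\]
for a holomorphic function $f\colon\frakH_n^d\to V$.
The left translate $\phi(\gamma\,\cdot\,)$ corresponds to $\sigma(J(\gamma,z))^{-1}f(\gamma z)$.
By the Cauchy-Riemann equations (see \cite[\S 4]{AS}), a smooth $\phi$ is holomorphic of weight $\omega$ if and only if $\frakp_{n,-}\phi=0$ and $\phi(g\kappa)=\sigma(\kappa)^{-1}\phi(g)$ for $\kappa\in K_{n,\infty}$.

Fix $1\le i\le n$.
Let $U\subset\GL_n$ be the group of matrices $\left(\begin{smallmatrix}\mathbf{1}_i&*\\0&\mathbf{1}_{n-i}\end{smallmatrix}\right)$, and let $V'\subset V$ be the space of vectors fixed by $U(F_\infty)$, or equivalently by $U(\bbC)^d$.
The highest weight of $\sigma$ is $(-\omega_{n,v},\ldots,-\omega_{1,v})_v$.
So, by highest weight theory,
\begin{equation}\label{levi}
V'\cong\rho_{\omega''}^*\boxtimes\rho_{\omega'}^*,\qquad \omega''=(\omega_{n-i+1,v},\ldots,\omega_{n,v})_v,
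\end{equation}
as a representation of $\GL_i(\bbC)^d\times\GL_{n-i}(\bbC)^d$.
Write $z'\in\frakH_{n-i}^d$ for the lower right block of $z\in\frakH_n^d$.

\begin{lem}\label{boundary}
\begin{enumerate}
\item A holomorphic function $\phi$ of weight $\omega$ is left $N_{P_i}(F_\infty)$-invariant if and only if $f(z)=f'(z')$ for a holomorphic $f'\colon\frakH_{n-i}^d\to V'$.
\item Let $\omega$ be $i$-parallel with last entry $k$.
Then restriction to $G_{n-i}(F_\infty)$ is a bijection from these invariant functions onto the holomorphic functions of weight $\omega'$, and
\[
\phi(ag)=\prod_{v\in\bfa}(\det a_v)^k\,\phi(g),\qquad a\in\GL_i(F_\infty).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The group $N_{P_i}(F_\infty)$ is generated by the real translations $z\mapsto z+b$ with $b'=0$ and by the elements $\diag(u,{}^tu^{-1})$ with $u\in U(F_\infty)$.
Since $f$ is holomorphic and the fibers of $z\mapsto z'$ are convex, invariance under the translations means that $f$ depends only on $z'$.
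Since $(uz\,{}^tu)'=z'$, invariance under the remaining generators then means that $f$ takes values in $V'$.
This proves (1).

In the Iwasawa decomposition $g=uah\kappa$, with $u\in N_{P_i}(F_\infty)$, $a\in\GL_i(F_\infty)$, $h\in G_{n-i}(F_\infty)$ and $\kappa\in K_{n,\infty}$, we get
\[
\phi(uah\kappa)=\sigma(\kappa)^{-1}\sigma\bigl(\diag(a,J(h,\bfi))\bigr)^{-1}f'(h\bfi).
\]
Together with \eqref{levi}, this gives (2).
\end{proof}

\section{Cuspidal components and the main theorem}

In this section, we fix the global definitions and state the theorem in the form in which it is proved.

\subsection{Definition}\label{def_global}

Let $\calA(G_n)$ be the space of automorphic forms on $G_n(F)\bs G_n(\bbA)$.
Put $K_{n,\fini}=\prod_{v<\infty}\Sp_{2n}(\calO_{F_v})$ and $K_n=K_{n,\infty}K_{n,\fini}$.
For a standard parabolic subgroup $R$, let $\delta_R$ be its modulus character and $\varphi_R$ the constant term of $\varphi$ along $R$.
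Call $\varphi_R$ \emph{negligible} if $m\mapsto\varphi_R(ma\kappa)$ is orthogonal to the cusp forms on $M_R(F)\bs M_R(\bbA)^1$ for all $\kappa\in K_n$ and all $a$ in the center of $M_R(F_\infty)$.

No standard parabolic subgroup other than $Q_i$ is associated to $Q_i$.
So the space $\calA(G_n)_{\{Q_i\}}$ consists, by definition, of the $\varphi$ such that $\varphi_R$ is negligible for all standard $R\ne Q_i$.
A basic lemma of Langlands \cite[I.3.4]{MW} says that an automorphic form on a reductive group is zero if its constant terms along all standard parabolic subgroups, the whole group included, are negligible.
Applying it to $G_n$ and to its Levi subgroups, we obtain for $\varphi\in\calA(G_n)_{\{Q_i\}}$:
\begin{equation}\label{inj}
\text{$\varphi_{Q_i}=0$ implies $\varphi=0$,\qquad and\qquad $\varphi_R=0$ for $R\subsetneq Q_i$.}
\end{equation}

Two cuspidal representations $\mu_1\boxtimes\cdots\boxtimes\mu_i\boxtimes\pi$ of $M_{Q_i}(\bbA)$ are equivalent if they are conjugate under the Weyl group, that is, if they differ by permuting the $\mu_j$ and inverting some of them.
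A form $\varphi\in\calA(G_n)_{\{Q_i\}}$ lies in $\calA(G_n)_{(M_{Q_i},\tau)}$ if the cusp forms $m\mapsto\delta_{Q_i}^{-1/2}(m)\varphi_{Q_i}(m\kappa)$, $\kappa\in K_n$, belong to the sum of the generalized isotypic components of the representations equivalent to $\tau$ (see \cite[Chapter III]{MW}).
All these spaces are $G_n(\bbA_\fini)\times(\frakg_n,K_{n,\infty})$-submodules.
By \eqref{inj}, those attached to inequivalent $\tau$ are linearly independent.

Recall that cusp forms on $G_{n-i}(\bbA)$ are rapidly decreasing, hence bounded, and that they form a direct sum of irreducible representations.
Thus
\begin{equation}\label{cusp}
H_{\lambda'}(\calA_\cusp(G_{n-i}))=\bigoplus_{\pi_\infty\cong L(\lambda')}\pi_\fini,
\end{equation}
where $\pi$ runs through isomorphism classes and $\pi_\fini$ stands for $H_{\lambda'}$ of the $\pi$-isotypic component.
For $i=n$, both sides are $\bbC$.

\subsection{Main theorem}

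Parts (1) and (2) below are the main theorem of \cite{Hor}.
Part (3), which corresponds to the corollary following it there, comes out of the same proof.

\begin{thm}\label{main}
Let $1\le i\le n$ and let $\lambda$ be a weight.
\begin{enumerate}
\item If $\calN(G_n,\chi_\lambda)_{\{Q_i\}}\ne0$, then $\chi_\lambda=\chi_\omega$ for an $i$-parallel dominant weight $\omega$.
\item Let $\lambda$ be dominant and $i$-parallel with last entry $k>2n-i+1$.
Let $\mu$ be a unitary Hecke character and $\pi$ an irreducible cuspidal representation of $G_{n-i}(\bbA)$ with $\pi_\infty\cong L(\lambda')$.
If $\mu\in\frakX_{(-1)^k}$, then
\[
\calN(G_n,\chi_\lambda)_{(M_{Q_i},\tau_k(\mu,\pi))}\cong I_k(\mu,\pi)\boxtimes L(\lambda)
\]
as $G_n(\bbA_\fini)\times(\frakg_n,K_{n,\infty})$-modules.
For all other $\mu$, the left hand side is zero.
\item For $\lambda$ as in (2), $\calN(G_n,\chi_\lambda)_{\{Q_i\}}$ is the direct sum of the spaces in (2).
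\end{enumerate}
\end{thm}

The proof is completed in \S\ref{pf_main}.

\begin{rem}\label{convention}
The label $\mu^{\boxtimes i}\boxtimes\pi$ of \cite{Hor} omits the powers of $|\cdot|$.
We have restored those of the induced representation in the statement, so that there is one summand for each $\mu$, as in the corollary just mentioned.
One could instead take cuspidal data modulo twists by powers of $|\cdot|$.
Then $\mu$ and $\mu^{-1}$ label the same datum, and (3) shows that its space is the sum of $I_k(\nu,\pi)\boxtimes L(\lambda)$ over $\nu\in\{\mu,\mu^{-1}\}$ for $\mu\in\frakX_{(-1)^k}$.
So the theorem determines the space under either convention.
\end{rem}

\section{Constant terms of holomorphic automorphic forms}

In this section, we find the possible constant terms and the possible weights of holomorphic forms.

\subsection{The action of $\GL_i$}

A function $\phi\colon G_n(\bbA)\to V$ is called holomorphic of weight $\omega$ if it is right invariant under an open subgroup of $G_n(\bbA_\fini)$ and $\phi(\,\cdot\,x)$ is holomorphic of weight $\omega$ on $G_n(F_\infty)$ for each $x\in G_n(\bbA_\fini)$.
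For a submodule $X\subset\calA(G_n)$, we identify $H_\omega(X)$ with the space of such functions whose coordinates lie in $X$.

Let $\calM_i(\omega)$ be the space of holomorphic functions of weight $\omega$ that are left invariant under $N_{P_i}(\bbA)M_{P_i}(F)$.
Constant terms commute with right translations and derivatives, so $\varphi_{P_i}\in\calM_i(\omega)$ for $\varphi\in H_\omega(\calA(G_n))$.

\begin{prop}\label{shape}
Suppose that $\calM_i(\omega)\ne0$.
Then $\omega$ is $i$-parallel, say with last entry $k$.
Moreover, $\calM_i(\omega)$ is the direct sum, over $\mu\in\frakX_{(-1)^k}$, of the subspaces defined by
\begin{equation}\label{equivariance}
\phi(ag)=\mu(\det a)|\det a|^k\phi(g),\qquad a\in\GL_i(\bbA).
\end{equation}
\end{prop}
\begin{proof}
Take $\phi\in\calM_i(\omega)$ and $x\in G_n(\bbA_\fini)$ with $\phi(\,\cdot\,x)\ne0$.
Let $w\in V'$ be a non-zero value of the function $f'$ attached to $\phi(\,\cdot\,x)$ by Lemma \ref{boundary}.
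Choose a non-zero ideal $\frakn\subset\calO_F$ such that $\phi$ is right invariant under $x^{-1}\gamma_\fini x$ for all $\gamma\in\GL_i(\calO_F)$ congruent to $1$ modulo $\frakn$.
For such $\gamma$ and $g\in G_n(F_\infty)$,
\[
\phi(\gamma_\infty gx)=\phi(g\gamma_\fini^{-1}x)=\phi(gx).
\]
Since $\gamma_\infty$ does not change $z'$, this means that $\gamma_\infty$ fixes $w$.

First let $\gamma$ be an elementary matrix $1+bE_{pq}$ with $p\ne q$ and $b\in\frakn$.
The polynomial map $b\mapsto\sigma(1+bE_{pq})w$ on $\bbC^d$ is constant on the lattice $\frakn\subset F_\infty$, hence constant.
So $\SL_i(\bbC)^d$ fixes $w$, and \eqref{levi} gives $\omega''_v=(k_v,\ldots,k_v)$ for some integers $k_v$.
Next let $\gamma=\diag(\varepsilon,1,\ldots,1)$.
We get $\sum_vk_v\log|\varepsilon|_v=0$ for all $\varepsilon$ in a subgroup of finite index of $\calO_F^\times$.
By Dirichlet's unit theorem, the $k_v$ have a common value $k$.

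By Lemma \ref{boundary} (2), every $\phi\in\calM_i(\omega)$ is left invariant under $\SL_i(F)\SL_i(F_\infty)$, which is dense in $\SL_i(\bbA)$ by strong approximation.
Hence the operators $\phi\mapsto|\det a|^{-k}\phi(a\,\cdot\,)$ depend only on $\det a$.
They define an action of $F^\times\bs\bbA^\times$ on $\calM_i(\omega)$, in which $F_v^\times$ acts by $\sgn^k$ for $v\in\bfa$.
Let $\phi$ be right invariant under an open normal subgroup $K'$ of $K_{n,\fini}$, and let $a\in K'\cap\GL_i(\bbA_\fini)$.
For $m\in M_{P_i}(\bbA)$ and $\kappa\in K_n$, the commutator of $a$ and $m$ lies in $\SL_i(\bbA)$, so
\[
\phi(am\kappa)=\phi(ma\kappa)=\phi(m\kappa).
\]
Thus the action on $K'$-fixed vectors factors through a narrow ray class group.
This group is finite and abelian, and the decomposition follows.
\end{proof}

In particular, for $\varphi\in H_\omega(\calA(G_n))$ and any $j$, the function $\varphi_{P_j}$ is left $\SL_j(\bbA)$-invariant.
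Since $N_{Q_j}\subset\SL_jN_{P_j}$, we conclude that
\begin{equation}\label{P=Q}
\varphi_R=\varphi_{P_j}\qquad\text{whenever $Q_j\subset R\subset P_j$}.
\end{equation}

\subsection{Cuspidal sections}

Let $\lambda$ be dominant and $i$-parallel with last entry $k$.
For $\phi\in\calM_i(\lambda)$ and $x\in G_n(\bbA_\fini)$, the function $\phi_x(h)=\phi(hx)$ on $G_{n-i}(\bbA)$ is holomorphic of weight $\lambda'$ by Lemma \ref{boundary}.
Let $\calS_i(\lambda)$ be the space of those $\phi$ for which every $\phi_x$ is a cusp form.

\begin{lem}\label{sections}
There is an isomorphism of $G_n(\bbA_\fini)$-modules
\[
\calS_i(\lambda)\cong\bigoplus_{\mu\in\frakX_{(-1)^k}}\ \bigoplus_{\pi_\infty\cong L(\lambda')}I_k(\mu,\pi).
\]
The function $\phi$ corresponding to $\Psi\in I_k(\mu,\pi)$ is given by
\begin{equation}\label{formula}
\phi(uahx\kappa)=\mu(\det a)|\det a|^k\,\sigma(\kappa)^{-1}\Psi(x)(h)
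\end{equation}
for $u\in N_{P_i}(\bbA)$, $a\in\GL_i(\bbA)$, $h\in G_{n-i}(\bbA)$, $x\in G_n(\bbA_\fini)$ and $\kappa\in K_{n,\infty}$.
\end{lem}
\begin{proof}
The space $\calS_i(\lambda)$ is stable under left translation by $\GL_i(\bbA)$, so it inherits the decomposition of Proposition \ref{shape}.
Fix $\mu$.
We have $\delta_{P_i}(a)=|\det a|^{2n-i+1}$.
Hence, by \eqref{cusp}, $\bigoplus_\pi I_k(\mu,\pi)$ is the space of smooth maps $\Psi\colon G_n(\bbA_\fini)\to H_{\lambda'}(\calA_\cusp(G_{n-i}))$ with
\[
\Psi(uahx)=\mu(\det a)|\det a|^k\,h\cdot\Psi(x),\qquad uah\in P_i(\bbA_\fini).
\]
If $\phi\in\calS_i(\lambda)$ satisfies \eqref{equivariance}, then $\Psi(x)=\phi_x$ is such a map, and \eqref{formula} recovers $\phi$ from it.

Conversely, given $\Psi$, let $\phi(\,\cdot\,x)$ be the extension of $\Psi(x)|_{G_{n-i}(F_\infty)}$ to $G_n(F_\infty)$ provided by Lemma \ref{boundary} (2).
That lemma at the real places and the rule for $\Psi$ at the finite places give \eqref{formula}.
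This formula shows that $\phi\in\calS_i(\lambda)$, that \eqref{equivariance} holds, and that $\phi_x=\Psi(x)$.
\end{proof}

\subsection{Uniqueness of the weight}

\begin{lem}\label{one_weight}
Let $\lambda$ be dominant with $\lambda_{n,v}>2n-i+1$ for all $v$.
Let $\omega$ be an $i$-parallel dominant weight with $\chi_\omega=\chi_\lambda$ and $H_\omega(\calA(G_n))\ne0$.
Then $\omega=\lambda$.
\end{lem}
\begin{proof}
Let $\ell$ be the last entry of $\omega$, and let $\varphi\in\calA(G_n)$ be a non-zero vector of weight $\omega$ killed by $\frakp_{n,-}$.
Since $G_n(F)$ is dense in $G_n(F_\infty)$, we have $\varphi(x)\ne0$ for some $x\in G_n(\bbA_\fini)$.
The function $h\mapsto\varphi(hx)$ on $G_1(F_\infty)=\SL_2(F_\infty)$ is then non-zero, of moderate growth, and left invariant under a congruence subgroup.
It has weight $\ell$ at every real place and is killed by $\frakp_{1,-}$.
So it is a non-zero holomorphic Hilbert modular form of parallel weight $\ell$.
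There are no such forms of negative weight \cite[Chapter I, \S 4]{Freitag}, so $\ell\ge0$.

All entries of $\lambda+\rho$ exceed $n-i+1$, hence so do the absolute values of all entries of $\omega+\rho$.
If $\ell\le n$, the entry $\ell-j$ of $\omega_v+\rho$ in position $j=\max(\ell,n-i+1)$ lies between $-(n-i+1)$ and $0$, which is impossible.
Thus $\ell>n$.
Now $\omega_v+\rho$ and $\lambda_v+\rho$ are decreasing sequences of positive numbers that agree up to order and signs, so they are equal.
\end{proof}

\section{Klingen Eisenstein series and the proof of the main theorem}

In this section, we show that every cuspidal section is a constant term, and we deduce the theorem.
In \S\S\ref{def_Eis}--\ref{sec_const}, $\lambda$ is dominant and $i$-parallel with last entry $k>2n-i+1$, and $\phi\in\calS_i(\lambda)$.

\subsection{Definition and convergence}\label{def_Eis}

Let $e_1,\ldots,e_{2n}$ be the standard row vectors, let $G_n$ act on $\bigwedge^iF^{2n}$ from the right, and put $\xi=e_{n+1}\wedge\cdots\wedge e_{n+i}$.
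The stabilizer of the line $F\xi$ is $P_i$.
Use the standard basis to give $\bigwedge^iF_v^{2n}$ the Euclidean norm if $v$ is real and the maximum norm if $v$ is finite.
For $g\in G_n(\bbA)$, put $\|\xi g\|=\prod_v\|\xi g_v\|_v$.
If $g=uah\kappa$ with $uah\in P_i(\bbA)$ as before and $\kappa\in K_n$, then $\|\xi g\|=|\det a|^{-1}$.

Godement's criterion (\cite{Godement}; see also \cite[II.1.5]{MW}) says that $\sum_{\gamma\in P_i(F)\bs G_n(F)}\delta_{P_i}(\gamma)^s$ converges for $s>1$, where $\delta_{P_i}$ is extended to a right $K_n$-invariant function on $G_n(\bbA)$.
As $\delta_{P_i}(g)=\|\xi g\|^{-(2n-i+1)}$, it gives
\begin{equation}\label{godement}
\sum_{\gamma\in P_i(F)\bs G_n(F)}\|\xi\gamma\|^{-k}<\infty.
\end{equation}

Cusp forms are bounded, so \eqref{formula} shows that $|\phi(g)|\le C\|\xi g\|^{-k}$ for a constant $C$.
Let $c(g)$ be the product over all places of the operator norms of $g_v^{-1}$ on $\bigwedge^iF_v^{2n}$.
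This function is locally bounded and of moderate growth, and
\begin{equation}\label{bound}
|\phi(g_1g)|\le C\,c(g)^k\,\|\xi g_1\|^{-k},\qquad g_1,g\in G_n(\bbA).
\end{equation}

For $0\le j\le i$, put
\[
E^j(g)=\sum_{\gamma\in(P_i\cap G_{n-j})(F)\bs G_{n-j}(F)}\phi(\gamma g).
\]
Then $E=E^0$ is the Klingen Eisenstein series of $\phi$, each $E^j$ is a subseries of it, and $E^i=\phi$.
By \eqref{godement} and \eqref{bound}, these series converge absolutely and locally uniformly, with a majorant of moderate growth.
Locally uniform limits preserve holomorphy, so $E$ is holomorphic of weight $\lambda$.
In particular its coordinates have infinitesimal character $\chi_\lambda$, and $E\in H_\lambda(\calN(G_n,\chi_\lambda))$.

\subsection{Constant terms}\label{sec_const}

\begin{prop}\label{const_term}
We have $E_{P_j}=E^j$ for $0\le j\le i$.
In particular, $E_{P_i}=\phi$.
\end{prop}
\begin{proof}
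We may assume $j\ge1$.
For $t\ge1$, let $a_t\in\GL_j(F_\infty)$ be the scalar $t$ at every real place.
The group $G_{n-j}$ commutes with $a_t$ and normalizes $N_{P_j}$, and $N_{P_j}\subset\SL_iN_{P_i}$.
By \eqref{formula}, $E^j$ is therefore left $N_{P_j}(\bbA)$-invariant, and $E^j(a_tg)=t^{djk}E^j(g)$.
Since $\lambda$ is also $j$-parallel, Lemma \ref{boundary} (2) gives the same homogeneity for $E_{P_j}$.

The difference $D=E_{P_j}-E^j$ is the constant term along $P_j$ of $\sum_{\gamma\in\Sigma}\phi(\gamma g)$, where $\Sigma$ is the set of cosets in $P_i(F)\bs G_n(F)$ that do not meet $G_{n-j}(F)$.
Fix $g$, and let $u$ range over a compact subset of $N_{P_j}(\bbA)$ that surjects onto $N_{P_j}(F)\bs N_{P_j}(\bbA)$.
For $t\ge1$, the elements $a_t^{-1}ua_tg$ stay in a compact set.
Applying \eqref{bound} to $\gamma ua_tg=(\gamma a_t)(a_t^{-1}ua_tg)$, we find
\begin{equation}\label{limit}
|D(g)|=t^{-djk}|D(a_tg)|\le C_g\sum_{\gamma\in\Sigma}\left(t^{dj}\|\xi\gamma a_t\|\right)^{-k},
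\end{equation}
with $C_g$ independent of $t$.

At each real place, the operator $t^ja_t$ multiplies every standard basis vector of $\bigwedge^iF_v^{2n}$ by a power $t^m$ with $m\ge0$.
Hence the term of $\gamma$ in \eqref{limit} is at most $\|\xi\gamma\|^{-k}$, and it tends to $0$ as $t\to\infty$ unless $\xi\gamma$ involves only basis vectors with $m=0$.
These are the basis vectors containing all of $e_{n+1},\ldots,e_{n+j}$ and none of $e_1,\ldots,e_j$.
In the exceptional case, the isotropic subspace defined by $\xi\gamma$ is thus the sum of $\langle e_{n+1},\ldots,e_{n+j}\rangle$ and an isotropic subspace of the symplectic space of $G_{n-j}$.
Witt's theorem then gives $\gamma\in P_i(F)G_{n-j}(F)$, that is, $\gamma\notin\Sigma$.
By \eqref{godement} and dominated convergence, the right hand side of \eqref{limit} tends to $0$.
Hence $D(g)=0$.
\end{proof}

\begin{cor}\label{concentrated}
The coordinates of $E$ lie in $\calN(G_n,\chi_\lambda)_{\{Q_i\}}$.
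\end{cor}
\begin{proof}
Let $R\ne Q_i$ be a standard parabolic subgroup, and choose $j$ with $Q_j\subset R\subset P_j$.
By \eqref{P=Q}, $E_R=E_{P_j}$.
We check that this is negligible.

If $R\ne Q_j$, then $M_R$ has a factor $\GL_m$ with $m\ge2$, and $E_R$ is left invariant under the normal subgroup $\SL_m(\bbA)$ of $M_R(\bbA)$.
Cusp forms have integral zero over $\SL_m(F)\bs\SL_m(\bbA)$, so $E_R$ is negligible.

If $R=Q_j$ with $j>i$, then $E_R=(E_{P_i})_R=\phi_R$, which vanishes by \eqref{formula} and cuspidality.

If $R=Q_j$ with $j<i$, then $E_R=E^j$.
Pair $h\mapsto E^j(hg)$ with a cusp form on $G_{n-j}(\bbA)$ and unfold the sum, as the majorant of \S\ref{def_Eis} and the rapid decay of cusp forms permit.
The result is zero, because $\phi$ is left invariant under the adelic unipotent radical of the proper parabolic subgroup $P_i\cap G_{n-j}$ of $G_{n-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf_main}

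\begin{proof}
Put $X=\calN(G_n,\chi_\lambda)_{\{Q_i\}}$, a module in $\calC_\lambda$.
By \eqref{inj} and \eqref{P=Q}, the map $\varphi\mapsto\varphi_{P_i}=\varphi_{Q_i}$ embeds $H_\omega(X)$ into $\calM_i(\omega)$.
So Proposition \ref{shape} shows that every $\omega$ with $H_\omega(X)\ne0$ is $i$-parallel.
By Lemma \ref{bottom}, such an $\omega$ satisfies $\chi_\omega=\chi_\lambda$, and one exists if $X\ne0$.
This proves (1).

Now let $\lambda$ be as in (2).
Lemma \ref{one_weight} shows that $H_\omega(X)=0$ for $\omega\ne\lambda$.
Hence $X\cong H_\lambda(X)\boxtimes L(\lambda)$ by Proposition \ref{reduction}, and this isomorphism commutes with $G_n(\bbA_\fini)$ because it is given by evaluation.
By \eqref{inj}, the constant term along $P_i$ embeds $H_\lambda(X)$ into $\calS_i(\lambda)$.
It is onto by Proposition \ref{const_term} and Corollary \ref{concentrated}.
Lemma \ref{sections} now yields
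\begin{equation}\label{final}
X\cong\bigoplus_{\mu\in\frakX_{(-1)^k}}\ \bigoplus_{\pi_\infty\cong L(\lambda')}I_k(\mu,\pi)\boxtimes L(\lambda).
\end{equation}

It remains to read off the cuspidal supports.
On $\GL_1^i$ we have $\delta_{Q_i}^{1/2}(t_1,\ldots,t_i)=\prod_j|t_j|^{n+1-j}$.
So, by \eqref{formula}, the holomorphic vectors in the summand of $(\mu,\pi)$ have cuspidal support $(M_{Q_i},\tau_k(\mu,\pi))$.
They generate the summand, which therefore lies in $\calA(G_n)_{(M_{Q_i},\tau_k(\mu,\pi))}$.
The exponents $k-n,\ldots,k-n+i-1$ are positive and distinct, so the data $\tau_k(\mu,\pi)$ with $\mu$ unitary are pairwise inequivalent.
Consequently $X\cap\calA(G_n)_{(M_{Q_i},\tau_k(\mu,\pi))}$ is the summand of $(\mu,\pi)$ in \eqref{final} if $\mu\in\frakX_{(-1)^k}$, and is zero otherwise.
This proves (2) and (3).
\end{proof}

\end{document}
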